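\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newcommand{\DD}{\mathbb{D}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}

\title[A short proof for random interpolation]
{A Short Proof of the 0-1 Law for Random Interpolation in Dirichlet Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Chalmoukis, Hartmann, Kellay and
Wick describing when a sequence with prescribed radii and independent uniform
arguments is almost surely interpolating for the weighted Dirichlet space
$\cD_\alpha$, $0\le\alpha\le1$. Sufficiency follows from H\"older's inequality,
applied to an eigenvector of the Gram matrix, and from one integral estimate.
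A single computation covers $1/2\le\alpha\le1$, including the critical exponent
and the classical Dirichlet space. The proof uses no capacities, no large
deviation estimates, and no deterministic description of interpolating
sequences or Carleson measures.
\end{abstract}

\maketitle

\section{Introduction}

Interpolating sequences for Dirichlet spaces are described by a separation
condition together with a Carleson measure condition. This is a theorem of
Bishop \cite{Bi} and Marshall--Sundberg \cite{MS}; see also \cite{Bo,AHMR}.
The Carleson measures are in turn described by Stegenga's capacitary condition
\cite{St}. For sequences with random arguments, Chalmoukis, Hartmann, Kellay
and Wick \cite{CHKW} found that all this collapses to the convergence of one
series. The purpose of this note is to prove their theorem directly, without
the deterministic theory.

For $0\le\alpha\le1$, the space $\cD_\alpha$ consists of the analytic functions
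on the unit disk $\DD$ for which
$\int_\DD|f'(z)|^2(1-|z|^2)^{1-\alpha}\,{\rm d}A(z)$ is finite. Thus
$\cD_0=H^2$, and $\cD_1$ is the classical Dirichlet space. Put
\[
K(u)=\sum_{m\ge0}a_mu^m=
\begin{cases}
(1-u)^{\alpha-1},&0\le\alpha<1,\\[2pt]
\dfrac1u\log\dfrac1{1-u},&\alpha=1.
\end{cases}
\]
The sequence $(a_m)$ is nonincreasing and comparable to $(m+1)^{-\alpha}$. We
use the norm $\|f\|^2=\sum_m|\widehat f(m)|^2/a_m$, whose reproducing kernel is
$k_\lambda(z)=K(\overline\lambda z)$. Any equivalent norm leads to the same
notions below.

A sequence $\Lambda=(\lambda_j)_{j\ge1}$ of distinct points of $\DD$ is
\begin{itemize}
\item \emph{(universal) interpolating} if
$R_\Lambda:f\mapsto(f(\lambda_j)/\|k_{\lambda_j}\|)_j$ maps $\cD_\alpha$ into
and onto $\ell^2$;
\item a \emph{zero sequence} if some $f\in\cD_\alpha\setminus\{0\}$ vanishes on
it;
\item \emph{separated} if $\inf_{j\ne l}d(\lambda_j,\lambda_l)>0$, where
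$d(z,\zeta)=|z-\zeta|/|1-\overline\zeta z|$.
\end{itemize}

The random sequence $\Lambda(\omega)$ is given by
$\lambda_j=\rho_j{\rm e}^{i\theta_j(\omega)}$, with fixed radii
$\rho_j\in[0,1)$ and independent arguments $\theta_j$, uniform on $[0,2\pi]$.
We allow at most one radius to vanish, so that the points are almost surely
distinct. Let $N_n$ be the (deterministic) number of points in the annulus
\[
A_n=\{z:1-2^{-n}\le|z|<1-2^{-n-1}\},\qquad n\ge0.
\]
We may assume that every $N_n$ is finite. Otherwise $\Lambda(\omega)$
accumulates in $\DD$ and has none of the three properties above, while all the
series below diverge.

\subsection{Interpolation in Dirichlet spaces $\cD_\alpha$, $0\le\alpha\le1$}

The following statement combines Theorems 1.5 and 1.8 of \cite{CHKW} with the
case $\alpha=0$, which is due to Cochran \cite{C} and Rudowicz \cite{R}.

\begin{theorem}\label{main}
Let $0\le\alpha\le1$ and
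\[
S_\alpha=
\begin{cases}
\sum_n2^{-n}N_n^2,&0\le\alpha<1/2,\\[3pt]
\sum_n2^{-(1-\alpha)n}N_n,&1/2\le\alpha<1,\\[3pt]
\sum_n(n+1)^{-1}N_n,&\alpha=1.
\end{cases}
\]
Then
\[
P\big(\Lambda(\omega)\text{ is interpolating for }\cD_\alpha\big)=
\begin{cases}
1&\text{if }S_\alpha<\infty,\\
0&\text{if }S_\alpha=\infty.
\end{cases}
\]
\end{theorem}

We also recover the reformulation in \cite[Corollaries 1.6 and 1.9]{CHKW}.

\begin{coro}\label{cor}
For $0\le\alpha<1/2$, almost sure interpolation in $\cD_\alpha$ is equivalent
to almost sure separation. For $1/2\le\alpha\le1$, it is equivalent to being
almost surely a zero sequence for $\cD_\alpha$.
\end{coro}

The proof rests on a deterministic sufficient condition. Throughout we write
\[
w_j=\|k_{\lambda_j}\|^{-2}=1/K(|\lambda_j|^2),\qquad
X_{jl}=|k_{\lambda_l}(\lambda_j)|=X_{lj}.
\]

\begin{prop}\label{crit}
Let $\Lambda$ be a sequence of distinct points of $\DD$, let $1<p<\infty$ and
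$q=p/(p-1)$. If
\[
Q_p:=\sum_jw_j\Big(\sum_{l\ne j}w_lX_{jl}^{q}\Big)^{p-1}<\infty,
\]
then $\Lambda$ is interpolating for $\cD_\alpha$.
\end{prop}

Since $Q_p$ is a sum and not a supremum, it is enough to bound its expectation.
We will see that $S_\alpha<\infty$ gives $\EE Q_2<\infty$ when $\alpha<1/2$,
and $\EE Q_3<\infty$ when $\alpha\ge1/2$.

\subsection{Earlier work}

The argument in \cite{CHKW} checks the two deterministic conditions one at a
time. The Carleson condition is approached through Stegenga's theorem, a
reduction from unions of arcs to single arcs, and exponential estimates over
all dyadic windows. Separation comes from Cochran's theorem when $\alpha<1$
and from a separate 0-1 law when $\alpha=1$. For $\alpha\ge1/2$, necessity is
deduced from Bogdan's theorem on random zero sets \cite{Bog} and its weighted
version, which rely on the tangential limit theorem of Nagel, Rudin and Shapiro
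\cite{NRS}. Of these ingredients we keep only Cochran's birthday argument for
the failure of separation, which is reproduced in Section \ref{small}.

The closest method to ours is that of Dayan, Wick and Wu \cite{DWW}. They
obtain random interpolation in the Hardy space of the polydisk by showing that
the Gram matrix is almost surely a Hilbert--Schmidt perturbation of the
identity. This is the condition $Q_2<\infty$, and our treatment of $\alpha<1/2$
is their argument with a different kernel. Random Gram matrices, including
those of Dirichlet-type kernels, are studied further by Chalmoukis, Dayan and
Lamberti \cite{CDL}, whose main tool is the matrix Chernoff inequality.

The Hilbert--Schmidt computation does not give all of Theorem \ref{main},
because it loses a logarithm at $\alpha=1/2$ (see Section \ref{example}). What
we add is that the loss disappears if the eigenvectors are measured in
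$\ell^3(w)$ instead of $\ell^2(w)$. The underlying inequality is classical:
$Q_p^{1/p}$ is a Hille--Tamarkin norm \cite{HT}, and for $p\ge2$ the bound
\eqref{eig} below is a weak form of Russo's Hausdorff--Young theorem for
integral operators \cite{Ru}.

The paper \cite{CHKW} also contains results on Carleson measures generated by
non-separated sequences, and on separation in $\cD_1$. These are neither used
nor reproved here.

\subsection{Organization of the paper}

Proposition \ref{crit} is proved in Section \ref{det} and Theorem \ref{main} in
Section \ref{proof}. The corollary requires in addition the divergence half of
the 0-1 law for zero sequences, for which we give a short proof in an annex.

As for notation, $A\lesssim B$ stands for $A\le cB$ with a constant $c$
independent of the running indices and variables, and $A\simeq B$ stands for
$A\lesssim B\lesssim A$.

\section{A sufficient condition for interpolation}\label{det}

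Let $e_j=\sqrt{w_j}\,k_{\lambda_j}$ be the normalized kernels, so that
$R_\Lambda f=(\langle f,e_j\rangle)_j$. By the closed graph theorem,
$R_\Lambda$ maps into $\ell^2$ exactly when it is bounded, and a bounded
operator is onto exactly when its adjoint is bounded below. Hence $\Lambda$ is
interpolating if and only if there are $0<c\le C$ such that
\begin{equation}\label{Riesz}
c\sum_j|v_j|^2\le\Big\|\sum_jv_je_j\Big\|^2\le C\sum_j|v_j|^2
\end{equation}
for all finitely supported $(v_j)$. We also need three standard facts.

\begin{lem}\label{basic}
Let $\Lambda$ be interpolating for $\cD_\alpha$. Then
\begin{itemize}
\item[(a)] $\Lambda$ is a zero sequence;
\item[(b)] $\Lambda\cup\{\zeta\}$ is interpolating for every
$\zeta\in\DD\setminus\Lambda$;
\item[(c)] if $\alpha<1$, then $\Lambda$ is separated.
\end{itemize}
\end{lem}

\begin{proof}
If $f\in\cD_\alpha$, $\zeta\in\DD$ and $g=(z-\zeta)^{\pm1}f$ is analytic in
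$\DD$, then $g\in\cD_\alpha$, because $|g'|\lesssim|f|+|f'|$ near the unit
circle and $f\in H^2$.

For (a), take $f\in\cD_\alpha$ equal to $1$ at $\lambda_1$ and to $0$ on the
rest of $\Lambda$, and set $g=(z-\lambda_1)f$. For (b), divide $g$ by a power
of $z-\zeta$ so that $g(\zeta)\ne0$. Adding a multiple of $g$ to a function
then adjusts its value at $\zeta$ without changing it on $\Lambda$. For (c),
apply \eqref{Riesz} to sums of two terms to get
\[
\big(1-d(\lambda_j,\lambda_l)^2\big)^{(1-\alpha)/2}
=|\langle e_j,e_l\rangle|\le1-c,\qquad j\ne l.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{crit}]
Choose $J$ so that the terms with $j\ge J$ contribute at most $2^{-p}$ to
$Q_p$. Let $F$ be a finite set of indices $\ge J$, and let
$G=(\langle e_l,e_j\rangle)_{j,l\in F}$ be the Gram matrix. It is Hermitian,
with ones on the diagonal. Let $1+t$ be an eigenvalue of $G$, and write a
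corresponding eigenvector as $(\sqrt{w_j}\,x_j)_{j\in F}$. The eigenvalue
equation reads
\[
t\,x_j=\sum_{l\in F\setminus\{j\}}w_l\,k_{\lambda_l}(\lambda_j)\,x_l,
\qquad j\in F.
\]
By H\"older's inequality,
\[
|t|^p|x_j|^p\le\Big(\sum_{l\ne j}w_lX_{jl}^q\Big)^{p-1}
\sum_{l\in F}w_l|x_l|^p.
\]
Multiply by $w_j$, sum over $j\in F$, and cancel $\sum_{l\in F}w_l|x_l|^p>0$.
This gives
\begin{equation}\label{eig}
|t|^p\le\sum_{j\in F}w_j\Big(\sum_{l\ne j}w_lX_{jl}^q\Big)^{p-1}\le2^{-p}.
\end{equation}
So the eigenvalues of $G$ lie in $[1/2,3/2]$ for every $F$. In other words,
$(\lambda_j)_{j\ge J}$ satisfies \eqref{Riesz} with $c=1/2$ and $C=3/2$, and is
therefore interpolating. Lemma \ref{basic}(b) restores the first $J-1$ points.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

Both ranges of $\alpha$ use the following integral estimate.

\begin{lem}\label{mom}
Let $\beta=\max(1-\alpha,1/2)$ and fix $s>0$. For $j\ne l$,
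\[
\EE X_{jl}^s\lesssim
\begin{cases}
1&\text{if }s\beta<1,\\
w_l^{1/\beta-s}&\text{if }s\beta>1.
\end{cases}
\]
\end{lem}

\begin{proof}
We have $X_{jl}=|K(\rho_j\rho_l{\rm e}^{i\varphi})|$, where
$\varphi\equiv\theta_j-\theta_l \pmod{2\pi}$ is uniform on $(-\pi,\pi]$. Now
$|K(u)|\lesssim|1-u|^{-\beta}$ on $\DD$, and
$|1-r{\rm e}^{i\varphi}|\ge|\varphi|/\pi$ for $0\le r<1$. Hence
$X_{jl}\lesssim|\varphi|^{-\beta}$, which settles the case $s\beta<1$.

Since $0<a_{2m+1}\le a_{2m}$, we also have
$X_{jl}\le K(\rho_l)\le2K(\rho_l^2)=2/w_l$. If $s\beta>1$, we use this bound
for $|\varphi|\le\tau:=w_l^{1/\beta}$ and obtain
\[
\EE X_{jl}^s\lesssim\tau w_l^{-s}
+\int_\tau^\infty\varphi^{-s\beta}\,{\rm d}\varphi
\simeq w_l^{1/\beta-s}.\qedhere
\]
\end{proof}

\subsection{The case $1/2\le\alpha\le1$}\label{large}

For $\lambda_j\in A_n$ we have $w_j\simeq2^{-(1-\alpha)n}$ if $\alpha<1$, and
$w_j\simeq(n+1)^{-1}$ if $\alpha=1$. Thus
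\[
S_\alpha\simeq W:=\sum_jw_j.
\]
If $W=\infty$, then $R_\Lambda1=(\sqrt{w_j})_j\notin\ell^2$, so
$\Lambda(\omega)$ is never interpolating.

Suppose $W<\infty$. Here $\beta=1/2$, and Lemma \ref{mom} gives
$\EE X_{jl}^{3/2}\lesssim1$ and $\EE X_{jl}^3\lesssim1/w_l$. For fixed $j$, the
differences $\theta_j-\theta_l$, $l\ne j$, taken modulo $2\pi$, are
independent, and hence so are the $X_{jl}$. Expanding the square,
\[
\EE\Big(\sum_{l\ne j}w_lX_{jl}^{3/2}\Big)^2
\le\Big(\sum_{l\ne j}w_l\,\EE X_{jl}^{3/2}\Big)^2
+\sum_{l\ne j}w_l^2\,\EE X_{jl}^3\lesssim W^2+W.
\]
Therefore $\EE Q_3\lesssim W^3+W^2$. So $Q_3<\infty$ almost surely, and
Proposition \ref{crit} applies.

\subsection{The case $0\le\alpha<1/2$}\label{small}

Put $b_n=2^{-n/2}N_n$, so that $S_\alpha=\sum_nb_n^2$.

Suppose $S_\alpha<\infty$. Here $\beta=1-\alpha>1/2$ and
$w_l=(1-\rho_l^2)^{\beta}$, so Lemma \ref{mom} gives
$w_l\,\EE X_{jl}^2\lesssim(1-\rho_l)^\alpha$. The terms of
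$Q_2=\sum_{j\ne l}w_jw_lX_{jl}^2$ are symmetric, so it is enough to sum over
the pairs with $\lambda_l\in A_n$ and $\lambda_j\in A_{n+h}$, $h\ge0$. We get
\begin{align*}
\EE Q_2&\lesssim\sum_{h\ge0}\sum_{n\ge0}
N_nN_{n+h}\,2^{-\alpha n}\,2^{-(1-\alpha)(n+h)}\\
&=\sum_{h\ge0}2^{-(1/2-\alpha)h}\sum_{n\ge0}b_nb_{n+h}\lesssim S_\alpha
\end{align*}
by the Cauchy--Schwarz inequality. So $Q_2<\infty$ almost surely, and
Proposition \ref{crit} applies.

Suppose $S_\alpha=\infty$. By Lemma \ref{basic}(c), it suffices to show that
$\Lambda(\omega)$ is almost surely not separated, which we do as in \cite{C}.
Fix an integer $L\ge1$. Cut each $A_n$ into $L$ concentric rings of equal
width, select one containing $M_n\ge N_n/L$ points, and cut it into $L2^n$
congruent sectors. Two points in one sector satisfy
\[
d(z,\zeta)\le\frac{|z-\zeta|}{1-|z|}
\le\frac{(1/2+2\pi)2^{-n}/L}{2^{-n-1}}<\frac{14}L.
\]
The probability that the $M_n$ points fall in distinct sectors is
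\[
\prod_{0\le h<M_n}\Big(1-\frac h{L2^n}\Big)_+
\le\exp\Big(-\frac{M_n(M_n-1)}{L2^{n+1}}\Big)
\le\exp\Big(-\frac{b_n^2}{4L^3}+\frac{2^{-n}}{4L}\Big),
\]
where we used $M(M-1)\ge(M^2-1)/2$. These events are independent for different
$n$, and $\sum_nb_n^2=\infty$, so the probability that all of them occur is
zero. Thus, almost surely, for every $L$ there are $j\ne l$ with
$d(\lambda_j,\lambda_l)<14/L$. This completes the proof of Theorem
\ref{main}.\qed

\subsection{An example}\label{example}

The following example, which is not needed for the proof, explains the choice
$p=3$. For $\alpha=1/2$, Parseval's identity gives
\[
\EE X_{jl}^2=\sum_ma_m^2(\rho_j\rho_l)^{2m}
\simeq\log\frac{\rm e}{1-\rho_j\rho_l}.
\]
If $N_n=\lceil n^{-3/2}2^{n/2}\rceil$ for $n\ge1$, then $S_{1/2}<\infty$, but
\[
\EE Q_2\gtrsim\sum_{1\le n<n'}n\,(nn')^{-3/2}=\infty.
\]

\section{Annex: Proof of Corollary \ref{cor}}

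The next lemma is due to Bogdan \cite{Bog} for $\alpha=1$, and is part of
\cite[Theorem 1.2]{CHKW} for $\alpha<1$. We derive it from the law of large
numbers, with no use of boundary values. Related averaging arguments appear in
the work of Bufetov and Qiu \cite{BQ} on determinantal processes, and of
Abakumov, Chalendar and Poltoratski \cite{ACP} on random uniqueness sets for
$\ell^p_A$.

\begin{lem}\label{zero}
Let $0\le\alpha\le1$. If $\sum_jw_j=\infty$, then almost surely
$\Lambda(\omega)$ is not a zero sequence for $\cD_\alpha$.
\end{lem}

\begin{proof}
Discarding finitely many points, we may assume that all $\rho_j\ge1/2$. Fix
$m\ge0$. The $\cD_\alpha$-valued random variables
\[
Y_j=\overline{\lambda_j}^{\,-m}k_{\lambda_j}
=\sum_{h\ge0}a_h\overline{\lambda_j}^{\,h-m}z^h
\]
are independent, have mean $a_mz^m$, and satisfy $\|Y_j\|^2\le4^m/w_j$. With
$W_n=w_1+\dots+w_n$, it follows that
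\[
\EE\Big\|\frac1{W_n}\sum_{j\le n}w_jY_j-a_mz^m\Big\|^2
\le\frac1{W_n^2}\sum_{j\le n}w_j^2\,\EE\|Y_j\|^2
\le\frac{4^m}{W_n}\longrightarrow0.
\]
A subsequence of these averages therefore converges almost surely to $a_mz^m$.
Hence, almost surely, the closed span of the $k_{\lambda_j}$ contains every
monomial. A function in $\cD_\alpha$ vanishing on $\Lambda(\omega)$ is
orthogonal to this span, so it is zero.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If $S_\alpha<\infty$, then $\Lambda(\omega)$ is almost surely interpolating. By
Lemma \ref{basic} it is then a zero sequence, and it is separated when
$\alpha<1/2$. If $S_\alpha=\infty$, then $\Lambda(\omega)$ is almost surely not
interpolating. In that case it is almost surely not separated when
$\alpha<1/2$, by Section \ref{small}, and almost surely not a zero sequence
when $\alpha\ge1/2$, by Lemma \ref{zero}.
\end{proof}

\end{document}
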